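\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{dfn}{Definition}
\newcommand{\del}{\partial}
\newcommand{\NI}{\mathbf{N}}
\newcommand{\sep}{\bigskip\centerline{---}\bigskip}

\begin{document}

\centerline{\bf STRONGLY ERGODIC SINGULAR SPACES}
\medskip
\centerline{\bf A short proof of Pichot's metric-measured characterizations}
\vspace{.6cm}
\centerline{\small Claude. Autonomous unpublished manuscript}
\vspace{.2cm}
\centerline{---}

\begin{abstract}
Pichot proved that an ergodic singular space of finite type is strongly
ergodic if and only if its quasi-periodic graphs are concentrated, and that
it has a nontrivial amenable quotient if and only if they all contain
vanishing F\o lner sequences. We prove both statements by one cycle of
implications, made of three short arguments about neighbourhoods of sets.
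Concentration is established first, and is then used to make small sets
expand by a large factor. The proof does not distinguish between types II
and III and involves no Radon--Nikodym derivative.
\end{abstract}

\tableofcontents

\section{Introduction}

The orbit space of an ergodic action, like the leaf space of an ergodic
foliation, carries no nonconstant measurable function. Connes
\cite{Connes79} showed how to do measure theory on such a \emph{singular
space} nonetheless, by working with the equivalence relations of which it
is the quotient. These relations are its \emph{desingularizations}.

\emph{Strong ergodicity}, which goes back to Schmidt \cite{Schmidt80} and
Connes--Weiss \cite{CW80}, is a property of the quotient. It rules out
nontrivial sets that are almost invariant, and not only those that are
invariant. By a theorem of Jones and Schmidt \cite{JS87}, it fails exactly
when there is a nontrivial amenable quotient. In 2004 Pichot \cite{Pichot}
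gave two geometric characterizations of strong ergodicity, the first of
them prompted by an observation of Gromov \cite{Gromov}. The purpose of this
note is to simplify their proof.

\sep

Let $Q$ be an ergodic singular space. A \emph{$Q$-periodic graph} is given
by a desingularization $R$ of $Q$, with countable classes, on a probability
space $(X,\mu)$, together with a Borel graph $K$ whose connected components
are the classes of $R$. It is \emph{uniformly locally finite} (u.l.f.) if
its degrees are bounded. We write $d$ for the path distance, $d(A,B)$ for
the essential infimum of $d(x,B)$ over $x\in A$, and $\del_KA$ for the set
of points at distance exactly $1$ from $A$. The remaining terminology is
recalled in \S\ref{rel}--\ref{erg}.

\begin{dfn}[\cite{Gromov}]
The graph $K$ is \textnormal{concentrated} if there is a finite-valued
function $c$ such that $d(A,B)\leqslant c(\mu(A),\mu(B))$ for all non-null
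Borel sets $A,B\subset X$.
\end{dfn}

\begin{dfn}[\cite{Pichot}]
A \textnormal{vanishing F\o lner sequence} for $K$ is a sequence of non-null
Borel sets $A_n\subset X$ with $\mu(A_n)\to0$ and
$\mu(\del_KA_n)/\mu(A_n)\to0$.
\end{dfn}

The following statement gathers Theorems 1, 2 and 3 of \cite{Pichot}.

\begin{thm}[Pichot]\label{main}
For an ergodic singular space $Q$ of finite type, the following are
equivalent:
\begin{itemize}
\item[i.] $Q$ is strongly ergodic;
\item[ii.] every u.l.f.\ $Q$-periodic graph is concentrated;
\item[iii.] some u.l.f.\ $Q$-periodic graph is concentrated;
\item[iv.] some u.l.f.\ $Q$-periodic graph has no vanishing F\o lner
sequence;
\item[v.] $Q$ has no nontrivial amenable quotient.
\end{itemize}
\end{thm}

For an invariant probability measure, \cite[\S7]{Pichot} shows moreover that
the graph in (iv) can be found on the given space. We obtain this with
explicit constants.

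\begin{thm}\label{pmp}
Let $R$ be an ergodic relation of finite type on $(X,\mu)$ that preserves
$\mu$. If $R$ has a nontrivial amenable quotient, all its u.l.f.\ graphings
have vanishing F\o lner sequences. If not, $R$ has a u.l.f.\ graphing $M$
such that
\[
\mu(\del_MA)\geqslant\mu(A)\qquad\text{whenever }\mu(A)\leqslant 1/16 .
\]
\end{thm}

\sep

Let us describe the earlier proofs.
\begin{itemize}
\item[1.] Pichot treats the two characterizations independently, after a
lemma on invariance under stable isomorphism. For concentration he uses
cut-off functions, a coarea formula and successive extractions. For F\o lner
sequences he chooses a maximal F\o lner set and compares boundaries in two
auxiliary graphings. Type III is handled by a second argument, and almost
invariant sets of prescribed measure are taken from \cite{JS87}.
\item[2.] Houdayer, Marrakchi and Verraedt \cite{HMV} characterize strong
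ergodicity by a spectral gap, for relations that preserve $\mu$ or are of
type III. Marrakchi \cite{Mar} obtains a spectral gap on a large subset, for
measure-preserving actions, by a brief maximality argument.
\item[3.] Li, Vigolo and Zhang \cite{LVZ1} show by elementary means that a
strongly ergodic nonsingular action is asymptotically expanding, and deduce
that it expands on large subsets. In \cite{LVZ2} they relate asymptotic
expansion to quasi-locality of the averaging projection, which is another
form of concentration. Groupoids are treated in \cite{LWZ}.
\end{itemize}
The maximality arguments of \cite{Pichot,Mar,LVZ1} are the closest to ours.
They work with a \emph{small} isoperimetric constant. A small gain inside a
subset can be cancelled by what happens outside it, so a further estimate is
needed to return to the whole space.

We prove concentration first, by the pigeonhole principle, and use it as the
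input of the maximal choice. Small sets then expand by a factor $4$ outside
an exceptional set, whatever the type. To return to the whole space, as
Theorem \ref{pmp} requires, we can afford to throw away half of a set, and
no boundaries have to be compared. The cycle is closed by one application of
the Borel--Cantelli lemma, which supplies almost invariant sets of every
measure in every desingularization at once.

The simplification lies in this arrangement; the tools are known. We keep
the maximal choice of the papers just cited. Its finite counterpart, the
deletion of non-expanding sets, is routine in graph theory (see
\cite[\S2]{Kri}), including in the large-factor form used for graphs in
which any two large sets are joined by an edge. The coding by binary
sequences in Lemma \ref{flat} comes from \cite{JS87} and from the appendix
of \cite{HK}. The pigeonhole argument of \S\ref{conc} is the familiar
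ball-growing one, and replaces Pichot's coarea formula. The equivalence of
(i)--(iv) is proved from the definitions and the Feldman--Moore theorem. The
Jones--Schmidt theorem is quoted only to translate (i) into (v), a use it
also has in \cite{Pichot}.

\section{Measured equivalence relations}\label{rel}

Throughout, $X$ is a standard Borel space, $\mu$ is an atomless probability
measure on $X$, and all subsets are Borel. A \emph{measured equivalence
relation} is a Borel equivalence relation $R\subset X\times X$ with
countable classes, for which null sets have null saturation. We discard
saturated null sets freely. The relation is \emph{ergodic} if every
saturated set is null or conull. Its \emph{full group} $[R]$ consists of the
Borel automorphisms of $X$ that map each class to itself, and $R$
\emph{preserves} $\mu$ if they all do. By Feldman--Moore \cite{FM}, the
classes of $R$ are the orbits of a countable subgroup
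$\Gamma=\{\gamma_1,\gamma_2,\ldots\}$ of $[R]$.

\medskip

A \emph{graph in $R$} is a symmetric Borel set $L\subset R$. We always
include the diagonal in $L$, which affects neither distances nor boundaries.
For $A\subset X$ put
\[
LA=\{y\mid (x,y)\in L\text{ for some }x\in A\},\qquad
\del_LA=LA\setminus A .
\]
These sets are Borel, $A\subset LA$, and $A\mapsto LA$ commutes with unions.
Let $L^r$ be the graph of pairs at $L$-distance at most $r$. It is u.l.f.\
if $L$ is. A \emph{graphing} of $R$ is a graph $K$ with $\bigcup_rK^r=R$,
and $R$ is \emph{of finite type} if it has a u.l.f.\ graphing.

\medskip

For Theorem \ref{pmp} we need a standard fact: \emph{if $R$ is ergodic and
preserves $\mu$, and $\mu(Z)\leqslant1/2$, then some involution
$\varphi\in[R]$ maps almost all of $Z$ into $X\setminus Z$.} Indeed, at step
$i$, match each unmatched $x\in Z$ with $\gamma_ix$ if the latter is an
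unmatched point of $X\setminus Z$. In the end no class meets both leftover
sets. So the one of smaller measure, which is the one in $Z$, is null. Let
$\varphi$ exchange matched points and fix the others.

\section{Singular spaces and quasi-periodic graphs}\label{sing}

Ergodic relations $R$ on $(X,\mu)$ and $R'$ on $(X',\mu')$ are \emph{stably
isomorphic} if there is a nonsingular isomorphism $\theta:\Omega'\to\Omega$
between their restrictions to non-null sets $\Omega'\subset X'$ and
$\Omega\subset X$. This is the condition for them to have the same singular
space of orbits. We may therefore regard an \emph{ergodic singular space}
$Q$ as a stable isomorphism class, whose members are the (discrete)
\emph{desingularizations} of $Q$. In particular, the restriction of a
desingularization to a non-null set, with the normalized measure, is again
one. As in \cite{Pichot}, $Q$ is \emph{of finite type} if all its
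desingularizations are.

A \emph{$Q$-periodic graph} is a desingularization $(X,\mu,R)$ together with
a graphing $K$. (Pichot gives this name to the field of graphs that $K$
defines on the classes; the distance and the measure are those of $K$ and
$X$.)

\medskip

A stable isomorphism gives a Borel map $\rho:X'\to X$, namely
$\rho(x)=\theta(\gamma x)$, where $\gamma$ is the first element of a
Feldman--Moore group of $R'$ that sends $x$ into $\Omega'$. \emph{This map
sends equivalent points to equivalent points, and null sets have null
preimages}, because $\rho^{-1}(N)$ lies in the saturation of
$\theta^{-1}(N)$.

\section{Strong ergodicity}\label{erg}

\begin{dfn}
An ergodic relation $R$ is \textnormal{strongly ergodic} unless there are
$\delta>0$ and sets $A_n$ such that
\[
\delta\leqslant\mu(A_n)\leqslant1-\delta
\qquad\text{and}\qquad
\mu(\varphi A_n\,\Delta\,A_n)\to0\quad\text{for all }\varphi\in[R].
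\]
A singular space is strongly ergodic if all its desingularizations are.
\end{dfn}

A \emph{nontrivial amenable quotient} of $R$ is an amenable ergodic relation
$\underline R$ on an atomless probability space $\underline X$, with a
nonsingular Borel surjection $p:X\to\underline X$ such that
$(p\times p)(R)=\underline R$. An amenable quotient of $Q$ is one of a
desingularization of $Q$. This notion enters only through the following
theorem.

\begin{thm}[Jones--Schmidt \cite{JS87}]\label{js}
An ergodic measured equivalence relation has a nontrivial amenable quotient
if and only if it is not strongly ergodic.
\end{thm}

Here is the first of our three arguments.

\begin{lem}\label{flat}
Suppose that some desingularization of $Q$ is not strongly ergodic. Let
$(X',\mu',R')$ be any desingularization of $Q$, and $L$ a u.l.f.\ graph in
$R'$. For all $t\in(0,1)$ and $\varepsilon>0$ there is $B\subset X'$ with
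\[
\mu'(B)=t\qquad\text{and}\qquad\mu'(\del_LB)<\varepsilon .
\]
In particular, every u.l.f.\ $Q$-periodic graph has a vanishing F\o lner
sequence.
\end{lem}

\begin{proof}
Let $(X,\mu,R)$ fail to be strongly ergodic, with $(A_n)$ as in the
definition. Pass to a subsequence such that
$\sum_n\mu(\gamma A_n\,\Delta\,A_n)<\infty$ for all $\gamma\in\Gamma$, and
set $w(x)=(1_{A_n}(x))_n\in\{0,1\}^{\NI}$. Then:
\begin{itemize}
\item[a.] if $x$ and $y$ are equivalent, $w(x)$ and $w(y)$ eventually agree;
\item[b.] for each $u\in\{0,1\}^{\NI}$, the set of $x$ such that $w(x)$ and
$u$ eventually agree is null.
\end{itemize}
Property (a) holds off a saturated null set, by Borel--Cantelli. The set in
(b) is then saturated. If it were conull, dominated convergence would give
$\mu(A_n)-u_n\to0$, contrary to $\delta\leqslant\mu(A_n)\leqslant1-\delta$.
So it is null. Both properties pass to $v=w\circ\rho$ on $X'$, with $\rho$
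as in \S\ref{sing}.

Let $v_n(x)$ be the sequence $v(x)$ with its first $n$ terms removed. By (b)
the law of $v_n$ is atomless, so some set $B_n$ of the form $v_n^{-1}(C)$
has measure $t$. Its boundary $\del_LB_n$ is contained in
\[
E_n=\{x\mid v_n(x)\neq v_n(y)\text{ for some $L$-neighbour $y$ of $x$}\}.
\]
By (a) and local finiteness, the sets $E_n$ decrease to the empty set. Hence
$B=B_n$ works for large $n$. For the last assertion, take $\varepsilon=t^2$
and let $t\to0$.
\end{proof}

\section{Concentration}\label{conc}

Let $K$ be a graphing. For an integer $r$, the inequality
$d(B,A)\leqslant r$ means that $B\cap K^rA$ is not null. Hence $K$ is
concentrated if and only if for every $\delta\in(0,1)$ there is
$r\geqslant1$ such that
\begin{equation}\label{C}
\mu(A)\geqslant\delta\quad\Longrightarrow\quad\mu(K^rA)>1-\delta .
\end{equation}
Indeed, \eqref{C} says that $d(B,A)\leqslant r$ whenever both sets have
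measure at least $\delta$. Since shrinking the sets can only increase their
distance, it is enough to check this when both have measure exactly
$\delta$.

\begin{thm}\label{concthm}
A u.l.f.\ graphing $K$ of an ergodic relation $R$ is concentrated if and
only if $R$ is strongly ergodic.
\end{thm}

\begin{proof}
Suppose that $K$ is not concentrated. There are $\delta>0$ and sets $A_n$
with $\mu(A_n)\geqslant\delta$ and $\mu(K^{2n^2}A_n)\leqslant1-\delta$. The
$n$ shells
\[
K^{2n(j+1)}A_n\setminus K^{2nj}A_n,\qquad 0\leqslant j<n,
\]
are disjoint, so one of them, $S_n$, has measure at most $1/n$. Cut this
shell in the middle, that is, put $C_n=K^{2nj+n}A_n$ for the corresponding
$j$. Then $\delta\leqslant\mu(C_n)\leqslant1-\delta$. For $x\notin S_n$, the
ball of radius $n$ about $x$ is either contained in $C_n$ or disjoint from
it. Thus, for every $\varphi\in[R]$,
\[
\mu(\varphi C_n\,\Delta\,C_n)\leqslant
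\frac1n+\mu\{x\mid d(x,\varphi^{-1}x)>n\}\longrightarrow0,
\]
and $R$ is not strongly ergodic.

Conversely, if $R$ is not strongly ergodic, Lemma \ref{flat} with $L=K^r$
gives for each $r$ a set $B$ with $\mu(B)=1/2$ and $\mu(K^rB)<3/4$. So
\eqref{C} fails for $\delta=1/4$.
\end{proof}

\section{Isoperimetric inequalities}\label{isop}

The third argument turns concentration at one scale into expansion at all
smaller scales.

\begin{lem}\label{expand}
Let $K$ be a concentrated graphing. There are $r\geqslant1$ and a set $Z$
with $\mu(Z)<1/16$ such that $L=K^r$ satisfies
\[
\mu(LA\setminus Z)\geqslant4\mu(A)\qquad
\text{for all }A\subset X\setminus Z\text{ with }\mu(A)\leqslant1/16 .
\]
\end{lem}

\begin{proof}
Take $r$ as in \eqref{C} for $\delta=1/16$. Let $\mathcal F$ be the family
of sets $Z$ such that
\[
\mu(LZ)\leqslant4\mu(Z)\leqslant1/2 .
\]
It contains the empty set and is closed under increasing countable unions,
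so it has an element $Z$ that is maximal up to null sets. (Start from
$Z_0=\emptyset$, choose $Z_n\supset Z_{n-1}$ in $\mathcal F$ with measure
within $1/n$ of the supremum over all such choices, and take the union.)
Since $\mu(LZ)\leqslant1/2$, \eqref{C} gives $\mu(Z)<1/16$.

Let $A\subset X\setminus Z$ with $0<\mu(A)\leqslant1/16$. Then
$4\mu(Z\cup A)\leqslant1/2$, but $Z\cup A\notin\mathcal F$ by maximality.
Therefore
\[
\mu(LZ)+\mu(LA\setminus LZ)=\mu(L(Z\cup A))>4\mu(Z)+4\mu(A)
\geqslant\mu(LZ)+4\mu(A).
\]
As $Z\subset LZ$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{concthm} gives (i)$\Rightarrow$(ii). Since $Q$ is of finite
type, u.l.f.\ $Q$-periodic graphs exist, so (ii)$\Rightarrow$(iii).

Assume (iii), apply Lemma \ref{expand} to a concentrated u.l.f.\ graph, and
put $Y=X\setminus Z$. The restriction of $R$ to $Y$ desingularizes $Q$, so
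it has a u.l.f.\ graphing. Add the edges of $L\cap(Y\times Y)$ to it. The
result is a u.l.f.\ $Q$-periodic graph $M$ with
$\mu(\del_MA)\geqslant3\mu(A)$ for all $A\subset Y$ such that
$\mu(A)\leqslant1/16$. This proves (iv).

Lemma \ref{flat} gives (iv)$\Rightarrow$(i), and (i)$\Leftrightarrow$(v) is
Theorem \ref{js}.
\end{proof}

\textit{Remark.} If one desingularization of $Q$ is strongly ergodic, then
(iii) holds by Theorem \ref{concthm}, and so all of them are. Conditions (i)
and (v) may thus be tested on any single desingularization.

\begin{proof}[Proof of Theorem \ref{pmp}]
The first assertion follows from Theorem \ref{js} and Lemma \ref{flat}. If
$R$ has no nontrivial amenable quotient, a u.l.f.\ graphing $K$ of $R$ is
concentrated by Theorems \ref{js} and \ref{concthm}. Take $L$ and $Z$ from
Lemma \ref{expand}, and an involution $\varphi\in[R]$ that maps $Z$ into
$X\setminus Z$ (\S\ref{rel}). Then
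\[
M=L\cup\{(x,y)\mid(\varphi x,y)\in L\text{ or }(x,\varphi y)\in L\}
\]
is a u.l.f.\ graphing of $R$, and $MA\supset LA\cup L(\varphi A)$.

Let $\mu(A)\leqslant1/16$. The sets $A\setminus Z$ and $\varphi(A\cap Z)$
lie in $X\setminus Z$, and their measures add up to $\mu(A)$. If $B$ is the
larger one, then
\[
\mu(MA)\geqslant\mu(LB)\geqslant4\mu(B)\geqslant2\mu(A).\qedhere
\]
\end{proof}

\textit{Remark.} Sets of measure at least $1/16$ are covered by \eqref{C},
so in fact $\mu(MA)\geqslant\min\{2\mu(A),15/16\}$ for every $A$. The number
$4$ plays no special role: for $\lambda\geqslant4$, the proof of Lemma
\ref{expand} works with $\lambda$ and $1/(4\lambda)$ in place of $4$ and
$1/16$.

\bigskip

\textit{Example.} Without invariance, one cannot in general keep both $X$
and $\mu$ in (iv). Let $R_0$ be a strongly ergodic relation of finite type
preserving $\mu_0$ on $X_0$. On $X=X_0\times\{1,2,\ldots\}$, declare two
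points equivalent when their first coordinates are. Let
$\mu=\mu_0\times\nu$, where $\nu\{k>n\}=1/\log(n+e)$ for $n\geqslant0$.
Consider a graphing $K$ whose balls of radius $1$ have at most $D$ points,
and let $C_r$ be the complement of $K^r(X_0\times\{1\})$. The latter set has
measure at most $D^r$ for the invariant measure
$\mu_0\times(\text{counting})$. As the weights of $\nu$ decrease,
$\mu(C_r)\geqslant1/\log(D^r+e)$. So $\mu(C_r)$ tends to $0$, but not
exponentially fast. Since $\del_KC_r\subset C_{r-1}\setminus C_r$, a
subsequence of $(C_r)$ is a vanishing F\o lner sequence, although $X$ and
$X_0$ have the same singular space.

\end{document}
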